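\documentclass[12pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{remrk}{Remark}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}
\begin{document}

\title{An Exponential Improvement of the Hamming Bound on Grassmann Manifolds under the Projection Two-Norm}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper studies packings of $p$-dimensional planes in $\mathbb{R}^n$ or $\mathbb{C}^n$, with distance measured by the largest principal angle. The main result is that the Hamming bound overestimates the size of every code by a factor exponential in the dimension of the Grassmann manifold. This holds for all large $n$, all $p$, and all angles below an absolute constant. It follows from a theorem on matrices: translates of the operator-norm ball fill an exponentially small fraction of space, whatever the shape of the matrices. The same is true of all Schatten balls of order at least two, with one exponent, in contrast to $\ell_q$ balls. For $p=o(n)$ we obtain an explicit gain of half a bit per real dimension at every angle. Consequences for limited feedback precoding are given.
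\end{abstract}

\section{Introduction}

The \emph{Grassmann manifold} $\mathcal{G}_{n,p}(\LL)$ consists of the $p$-dimensional subspaces of $\LL^n$, with $\LL=\mathbb{R}$ ($\beta=1$) or $\LL=\mathbb{C}$ ($\beta=2$). Its real dimension is $D=\beta p(n-p)$. Precoding codebooks for multi-antenna (MIMO) systems are commonly designed as packings in this manifold. Two distances are standard \cite{LH}. The chordal distance combines all the principal angles, while the \emph{projection two-norm} is the sine of the largest one.

The basic question is how large a code with a given minimum distance can be. Volume arguments give the Gilbert--Varshamov and Hamming bounds, which differ by about one bit per real dimension at small distances. For the chordal distance these bounds were computed by Barg and Nogin \cite{BN} for fixed $p$ and large $n$, and by Dai, Liu and Rider \cite{DLR} for arbitrary $n$ and $p$ at small radius. The chordal Hamming bound is known to be exponentially loose, by Rankin's argument \cite{Ra} and by linear programming \cite{Ba,BBL}.

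For the projection two-norm less is known. Szarek's estimates \cite{Sz} determine the optimal size up to a factor $C^D$. We know of no exponential improvement of the Hamming bound when $p$ grows with $n$. There is a real obstacle. The classical arguments find two codewords that are close \emph{on average} over the principal angles, but one exceptional angle is enough to keep them apart. The commutative version of the problem shows that this matters. The unit ball of the operator norm on diagonal matrices is a cube, and cubes tile space. Likewise, the known exponential bounds for packings of $\ell_q$ balls \cite{SSSZ} must degenerate as $q\to\infty$.

This paper shows that full matrices behave differently. Specifically:
\begin{enumerate}
\item Every packing of $\LL^{m\times p}$ by translates of the operator-norm ball has density at most $e^{-c\beta mp}$, for large $m$ and every $p\le m$. The square case is included.
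\item As a consequence, the Hamming bound on $\mathcal{G}_{n,p}(\LL)$ is improved by a factor $e^{-cD}$, uniformly in $p$, at all angles below an absolute constant.
\item The density bound holds for all Schatten $q$-balls, $2\le q\le\infty$, with an exponent independent of $q$.
\item For $p=o(n)$ the factor is $2^{-D/2+o(D)}$ at every angle. This extends Rankin's bound from lines to planes of growing dimension.
\end{enumerate}

Several ideas are borrowed. Counting codewords in a slightly enlarged ball goes back to Blichfeldt \cite{Bl}. Our treatment of exceptional directions uses the perceptron potential of Novikoff \cite{No} and the splitting trees of Littlestone \cite{Li}. For fixed $p$, a Ramsey argument of the kind used for generalized Plotkin bounds \cite{WBBJ} would suffice for item 4, but it loses too much when $p$ grows.

Section \ref{sec:pre} fixes notation and Section \ref{sec:balls} estimates the volume of a ball. The packing bounds are in Section \ref{sec:bounds}, and Section \ref{sec:mimo} applies them to MIMO systems. Section \ref{sec:con} concludes. The longer proofs are in the Appendix.

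\section{Preliminaries}\label{sec:pre}

\subsection{Metric and Measure}

Let $\theta(P,Q)\in[0,\pi/2]$ be the largest principal angle between two planes. It is a metric on $\mathcal{G}_{n,p}(\LL)$ \cite{QZL}. Passing to orthogonal complements preserves it, so we assume throughout that
\[ p\le m:=n-p,\qquad D=\beta mp. \]
Let $\mu$ be the invariant probability measure and $B(\rho)$ a ball of radius $\rho$. A \emph{code of minimum angle $\theta$} is a set $\mathcal{C}$ of planes whose pairwise distances are at least $\theta$. Codes with $|\mathcal{C}|\ge1/\mu(B(\theta))$ exist, and every code satisfies the Hamming bound
\begin{equation}\label{eq:ham}
|\mathcal{C}|\le 1/\mu(B(\theta/2)).
\end{equation}

\subsection{The Operator-Norm Ball}

For a matrix $X$, let $s_1(X)\ge s_2(X)\ge\cdots$ be its singular values. Put $\|X\|=s_1(X)$ and $\langle X,Y\rangle=\re\tr X^\dagger Y$, and let $\|X\|_F$ be the Frobenius norm. We write
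\[ \K_{m,p}=\{X\in\LL^{m\times p}:\|X\|\le1\},\qquad \K=\K_{m,p}. \]
A set of matrices is \emph{$\delta$-separated} if its distinct members are at operator distance at least $\delta$.

The graph $P_A=\{(x,Ax)\}$ of $A\in\LL^{m\times p}$ is a plane. It satisfies
\begin{equation}\label{eq:chart}
\tan\theta(P_0,P_A)=\|A\|,\qquad \sin\theta(P_A,P_{A'})\le\|A-A'\|.
\end{equation}
The inequality holds because a unit vector $(x,Ax)$ lies within $\|A-A'\|$ of $(x,A'x)$.

\subsection{Standard Facts}

Facts (F1) and (F2) can be found in \cite{Fo}.

\emph{(F1)} For $N\ge m+p$, an $m\times p$ block of a Haar orthogonal or unitary $N\times N$ matrix has density proportional to $\det(I-X^\dagger X)^{\beta(N-m-p+1)/2-1}$ on $\K$.

\emph{(F2)} In the coordinate $A$, the measure $\mu$ has density $c_{n,p}\det(I+A^\dagger A)^{-\beta n/2}$ for a constant $c_{n,p}$.

\emph{(F3)} For $a>-1$, Hua's integral \cite{Hu} is
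\[ J(a):=\int_{\K_{q,r}}\det(I-X^\dagger X)^a\,dX=\prod_{j=0}^{r-1}\frac{\pi^{\beta q/2}\,\Gamma(a+1+\beta j/2)}{\Gamma(a+1+\beta(j+q)/2)}. \]
To verify it, write the last column as $(I-X'X'^\dagger)^{1/2}z$, where $X'$ holds the other columns, and use induction.

\emph{(F4)} Consider $X=\left(\begin{smallmatrix}A&B\\ C&Y\end{smallmatrix}\right)$. The minimum of $\|X\|$ over $A$ is the larger of the norms of the second block row and the second block column \cite{Pa}. If both are less than $1$, write $B=b(I-Y^\dagger Y)^{1/2}$ and $C=(I-YY^\dagger)^{1/2}c$. Then $\|X\|\le1$ if and only if \cite{DKW}
\[ A=-bY^\dagger c+(I-bb^\dagger)^{1/2}Q(I-c^\dagger c)^{1/2}\quad\text{with }\|Q\|\le1. \]

\emph{(F5)} In a normed space of real dimension $k$, a ball of radius $R$ contains at most $(1+2R/\delta)^k$ points at mutual distance at least $\delta$. A maximal such subset of any set is a $\delta$-net of that set.

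\section{Metric Balls in the Grassmann Manifold}\label{sec:balls}

The following estimate is all we need about volumes.

\begin{lemma}\label{lem:vol}
The ratio $\mu(B(\rho))/\sin^D\rho$ is nondecreasing on $(0,\pi/2]$ and lies in $[n^{-p},1]$. It equals $1$ when $\LL=\mathbb{C}$. Moreover, $c_{n,p}\vol\K\ge n^{-p}$.
\end{lemma}
\begin{IEEEproof}
The sines of the principal angles between a uniform plane and a fixed plane are the singular values of the block in (F1) with $N=n$. Rescaling that block gives
\[ \frac{\mu(B(\rho))}{\sin^D\rho}=\frac{1}{J(\beta/2-1)}\int_\K\det(I-\sin^2\!\rho\;X^\dagger X)^{\beta/2-1}dX. \]
The exponent is $0$ or $-1/2$, which gives the monotonicity and the upper bound. As $\rho\to0$ the ratio tends to $J(0)/J(\beta/2-1)$, and by (F2) it also tends to $c_{n,p}\vol\K$. For $\beta=1$ use (F3), together with $\pi^{-1/2}\le\Gamma(x+\frac12)/\Gamma(x)\le\sqrt x$ for $x\ge\frac12$. This gives $J(0)/J(-1/2)\ge(\pi n/2)^{-p/2}\ge n^{-p}$.
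\end{IEEEproof}

\section{Packing Bounds}\label{sec:bounds}

\subsection{Packings of Matrices}

\begin{thm}\label{thm:flat}
There are absolute constants $c_0>0$ and $m_0$ with the following property. If $m\ge m_0$ and $1\le p\le m$, then every finite $2$-separated set $\X\subset\LL^{m\times p}$ satisfies
\[ \vol(\X+2\K)\ge e^{c_0D}\,|\X|\vol\K. \]
In particular, every packing by translates of $\K$ has density at most $e^{-c_0D}$.
\end{thm}

The proof is in Appendices \ref{app:peel} and \ref{app:main}. Its plan is as follows.

Suppose a packing is nearly as dense as the volume bound allows, and enlarge every ball by a factor $1+\varepsilon$. A typical point then lies in about $e^{\varepsilon D}$ balls. Record its position relative to each of their centers. Any two of these relative positions are almost opposite on some vector. By repeatedly selecting a popular vector, we show that the list has at most $e^{O(d^2)}$ members, where $d$ bounds the number of singular values near $1$. This settles the case $p\ll m$.

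For matrices that are close to square, $d$ is of order $\sqrt\varepsilon\,m$, so the two counts have the same order and there is no contradiction yet. However, the same selection produces many pairs that nearly agree, and are nearly isometric, on a common subspace of dimension proportional to $\varepsilon m$. We show that such pairs cannot be numerous. If their difference has high rank, the agreement is too rare. If it has low rank, there are too few possible neighbors. The last step is what fails for cubes.

\begin{cor}\label{cor:sch}
There are absolute constants $c'>0$ and $m_1$ such that, for $m\ge m_1$, $1\le p\le m$ and $2\le q\le\infty$, every packing of $\LL^{m\times p}$ by translates of the Schatten $q$-ball has density at most $e^{-c'D}$.
\end{cor}
\begin{IEEEproof}
See Appendix \ref{app:sch}.
\end{IEEEproof}

\subsection{Codes in the Grassmann Manifold}

\begin{thm}\label{thm:grass}
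There are absolute constants $c,\theta_0>0$ and $n_0$ with the following property. For $n\ge n_0$, any $p$, and $0<\theta\le\theta_0$, every code in $\mathcal{G}_{n,p}(\LL)$ of minimum angle $\theta$ satisfies
\[ |\mathcal{C}|\le\frac{e^{-c\beta p(n-p)}}{\mu(B(\theta/2))}. \]
\end{thm}
\begin{IEEEproof}
Take $n_0=2m_0$ and $c=c_0/2$. Fix $L\ge2$ with $1+2/L<e^{c}$, and define $R\ge\theta/2$ by $\tan R=(L/2)\sin\theta$.

Consider the codewords $P_A$ within distance $R$ of $P_0$. By (\ref{eq:chart}), the matrices $2A/\sin\theta$ form a $2$-separated subset of $L\K$. By Theorem \ref{thm:flat} there are at most $e^{-c_0D}(L+2)^D$ of them. The same holds for a ball with any center. Averaging over the center gives $|\mathcal{C}|\mu(B(R))\le e^{-c_0D}(L+2)^D$. By Lemma \ref{lem:vol},
\[ |\mathcal{C}|\,\mu(B(\theta/2))\le e^{-c_0D}\left[\frac{(L+2)\sin(\theta/2)}{\sin R}\right]^D. \]
The bracket depends only on $\theta$, and it tends to $1+2/L$ as $\theta\to0$.
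\end{IEEEproof}

When $p$ is small compared with $n$, the gain is explicit and the angle is unrestricted.

\begin{thm}\label{thm:rankin}
Let $0<\theta\le\pi/2$ and $0<2\eta<1-\cos\theta$. Every code of minimum angle $\theta$ satisfies
\[ |\mathcal{C}|\le n^p\exp\!\big(C\eta^{-2}\ln(2/\eta)\,p^2\big)\,(1-\cos\theta-2\eta)^{-D/2}, \]
where $C$ is an absolute constant. Hence, if $\theta$ is fixed and $p/n\to0$,
\[ \limsup\frac{\log_2|\mathcal{C}|}{D}\le\log_2\frac1{\sin(\theta/2)}-\frac12. \]
\end{thm}
\begin{IEEEproof}
See Appendix \ref{app:rankin}.
\end{IEEEproof}

\begin{remrk}
By Lemma \ref{lem:vol}, the Hamming bound (\ref{eq:ham}) gives the same limit without the term $-\frac12$. Theorem \ref{thm:rankin} shows that the rate tends to zero as $\theta\to\pi/2$, whereas the Hamming bound stays at half a bit.
\end{remrk}

\section{An Application to MIMO Systems with Limited Feedback}\label{sec:mimo}

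Consider a transmitter with $L_T$ antennas and $s\le L_T/2$ streams. With $R_{\rm fb}$ feedback bits, the receiver selects one of $2^{R_{\rm fb}}$ precoders with orthonormal columns. When the selection maximizes the smallest singular value of the effective channel, the design rule of \cite{LH} is to maximize the minimum projection two-norm distance $\sin\theta$ between the column spaces.

Here $D=2s(L_T-s)$. Let $r=R_{\rm fb}/D$ be the number of feedback bits per real dimension. By Lemma \ref{lem:vol}, the Hamming bound reads $\sin(\theta/2)\le2^{-r}$. Theorems \ref{thm:grass} and \ref{thm:rankin} give the following.

\begin{cor}
If $L_T\ge n_0$ and $\theta\le\theta_0$, then $\sin(\theta/2)\le e^{-c}2^{-r}$ for every number of streams. If $s/L_T\to0$ and $r$ is fixed, then $\sin(\theta/2)\le2^{-r-1/2}+o(1)$.
\end{cor}

Thus, at a given small minimum distance, the largest codebook falls short of the Hamming bound by a number of bits proportional to $s(L_T-s)$.

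\section{Conclusion}\label{sec:con}

The Hamming bound under the projection two-norm is exponentially loose for every rank, because the operator-norm ball, unlike the cube, is exponentially far from tiling space.

The results do not determine the true exponent, a question that contains the Euclidean sphere packing problem at $p=1$. The constant $c$ given by the proof is very small. Angles above $\theta_0$ are treated only when $p/n$ is small, and nothing new is claimed for the chordal distance.

\appendix

\subsection{Lists of Separated Contractions}\label{app:peel}

Let $0<\varepsilon\le10^{-4}$. For $X\in\K$ define
\[ E_X=\{v\in\LL^p:\ |v|=1,\ v^\dagger(I-X^\dagger X)v\le4\varepsilon\}. \]

\begin{lemma}\label{lem:peel}
Let $\F\subset\K$ be $2(1-\varepsilon)$-separated, and let $\zeta\ge\sqrt\varepsilon$. Suppose that $E_X$ has a $\zeta$-net of at most $Q$ points for each $X\in\F$, and that $|\F|\ge(6Q)^\ell$. Then there are unit vectors $u_a\in\LL^m$ and $v_a\in\LL^p$, $1\le a\le\ell$, and a subfamily $\F'$ with $|\F'|\ge(6Q)^{-\ell}|\F|$, such that:
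\begin{enumerate}
\item $Z=\sum_au_av_a^\dagger$ satisfies $\|Z\|_F^2\le\ell$;
\item for all $Y\in\F'$ and all $a$, the vector $v_a$ lies within $2\zeta$ of $E_Y$, and $\re u_a^\dagger Yv_a\ge1-70\zeta^2$.
\end{enumerate}
\end{lemma}
\begin{IEEEproof}
For each pair of distinct members fix a unit vector $v_{XY}=v_{YX}$ with $|(X-Y)v_{XY}|\ge2-2\varepsilon$. Both $|Xv_{XY}|$ and $|Yv_{XY}|$ are at least $1-2\varepsilon$, so $v_{XY}\in E_X\cap E_Y$. By the parallelogram law,
\[ |(X+Y)v_{XY}|\le\sqrt{8\varepsilon}\le3\zeta. \]

\emph{One step.} Let the current family have $F\ge2$ members. Label the ordered pair $(X,Y)$ by a point of the net of $E_X$ within $\zeta$ of $v_{XY}$. Call $(X,Y)$ heavy if at least $(F-1)/(3Q)$ pairs with first entry $X$ have its label. Fewer than a third of the ordered pairs fail to be heavy. So there are $X,X'$ such that both $(X,X')$ and $(X',X)$ are heavy.

Put $v=v_{XX'}$ and $u=Xv/|Xv|$. Let $\F_-$ be the set of $Y$ for which $(X,Y)$ has the label of $(X,X')$. Let $\F_+$ be the set of $Y$ for which $(X',Y)$ has the label of $(X',X)$. Each set has at least $F/(6Q)$ members.

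For $Y\in\F_-$ we have $|v-v_{XY}|\le2\zeta$, so $|(X+Y)v|\le7\zeta$. For $Y\in\F_+$ we have in the same way $|(X'+Y)v|\le7\zeta$, so $|(Y-X)v|\le10\zeta$. Since $|u-Xv|\le\zeta$, every $Y\in\F_\pm$ satisfies $|{\pm Yv}-u|\le11\zeta$.

In both cases $v$ lies within $2\zeta$ of $E_Y$. Thus $|(I-Y^\dagger Y)^{1/2}v|\le4\zeta$, that is, $|Yv|^2\ge1-16\zeta^2$. Therefore
\[ \pm\re u^\dagger Yv=\tfrac12\big(1+|Yv|^2-|{\pm Yv}-u|^2\big)\ge1-70\zeta^2\qquad(Y\in\F_\pm). \]

\emph{Iteration.} Start with $Z=0$. At each step choose a sign $\sigma$ with $\sigma\langle uv^\dagger,Z\rangle\le0$. Keep the family $\F_\sigma$, set $u_a=\sigma u$ and $v_a=v$, and add $u_av_a^\dagger$ to $Z$. Then $\|Z\|_F^2$ grows by at most $1$. The size hypothesis allows $\ell$ steps.
\end{IEEEproof}

\begin{lemma}\label{lem:list}
Let $\F\subset\K$ be $2(1-\varepsilon)$-separated and let $1\le d\le p$. Suppose that each member has at most $d$ singular values with $s^2>1-10^4\varepsilon$. Then $|\F|\le e^{40d^2}$.
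\end{lemma}
\begin{IEEEproof}
Let $\Pi_Y$ project onto the span of the first $d$ right singular vectors of $Y$. Every $v\in E_Y$ satisfies $|(I-\Pi_Y)v|\le0.02$. Take $\zeta=0.05$. A $\zeta$-separated subset of $E_Y$ projects to a $0.01$-separated set, so (F5) allows $Q=201^{2d}$.

If $|\F|>e^{40d^2}\ge(6Q)^{3d}$, apply Lemma \ref{lem:peel} with $\ell=3d$ and take $Y\in\F'$. Then $|(I-\Pi_Y)v_a|\le0.12$, so
\[ \re u_a^\dagger Y\Pi_Yv_a\ge1-0.175-0.12>0.7. \]
Summing over $a$ gives $0.7\ell\le\|Y\Pi_Y\|_F\|Z\|_F\le\sqrt{d\ell}$. This is false for $\ell=3d$.
\end{IEEEproof}

\subsection{Proof of Theorem \ref{thm:flat}}\label{app:main}

Put $\Lambda=10^6$. We treat the cases $m\ge\Lambda p$ and $m<\Lambda p$ separately. In each case we find an absolute $\varepsilon\in(0,10^{-4}]$ such that, for large $m$, every finite $2(1-\varepsilon)$-separated set $\X$ satisfies
\begin{equation}\label{eq:goal}
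\vol(\X+\K)\ge\tfrac14e^{-\varepsilon D/2}\,|\X|\vol\K.
\end{equation}
This suffices. Apply (\ref{eq:goal}) to a $2$-separated set multiplied by $1-\varepsilon$, and scale back. The result is Theorem \ref{thm:flat} with the factor $\frac14e^{\varepsilon D/2}$, which exceeds $e^{\varepsilon D/4}$ for large $m$.

Suppose first that $m\ge\Lambda p$, and take $\varepsilon=10^{-4}$. By Lemma \ref{lem:list} with $d=p$, no point lies in more than $e^{40p^2}\le e^{\varepsilon D/2}$ of the sets $x+\K$, $x\in\X$. This proves (\ref{eq:goal}).

From now on $p\le m<\Lambda p$. The constants $C,C_1,C_2,\dots$ and $c_1$ are absolute and \emph{do not depend on $\varepsilon$}. The number $\varepsilon$ is small and is fixed at the end, and $m$ is large in terms of $\varepsilon$. Put
\[ \gamma^2=1400\varepsilon,\qquad t=10^4(\varepsilon+\gamma^2). \]

\subsubsection{Typical matrices}

\begin{lemma}\label{lem:typ}
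There is an integer $d\le C\sqrt\varepsilon\,m$ such that the set $\A$ of all $X\in\K$ with
\[ \det X^\dagger X\ge e^{-C_1m},\qquad\det(I-X^\dagger X)\ge e^{-C_1m},\qquad s_{d+1}(X)^2\le1-t \]
has volume at least $\frac12\vol\K$.
\end{lemma}
\begin{IEEEproof}
Let $N=m+p+2/\beta-1$. Let $G$ be an $N\times p$ Gaussian matrix with independent entries of variance one. Call its first $m$ rows $G_1$ and the remaining rows $G_2$, and put $S=G^\dagger G$. By (F1), $X=G_1S^{-1/2}$ is uniform on $\K$. Also $I-X^\dagger X=S^{-1/2}G_2^\dagger G_2S^{-1/2}$.

Each of the following four events has probability at least $0.9$. The first is $\|S\|\le9N$. The next two are $\det G_i^\dagger G_i\ge(p/C)^p$ for $i=1,2$. These follow from Markov's inequality, since the Bartlett decomposition gives $\mathrm{E}(\det G_i^\dagger G_i)^{-1/4}\le C^p(p!)^{-1/4}$. Together these three events give the determinant bounds.

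For the fourth, let $d_0=\lceil\sqrt{90pNt}\,\rceil$, and delete $d_0$ columns of $G_2$ to obtain $H$. The mean of the inverse Wishart matrix gives $\mathrm{E}\tr(H^\dagger H)^{-1}=(p-d_0)/d_0$. The fourth event is $\tr(H^\dagger H)^{-1}\le10p/d_0$.

On this event $H^\dagger H$ has at most $d_0$ eigenvalues below $d_0^2/(10p)$. By interlacing, $G_2^\dagger G_2$ has at most $2d_0$ of them. Hence $I-X^\dagger X$ has at most $d:=2d_0$ eigenvalues below $d_0^2/(90pN)$, and this number is at least $t$.
\end{IEEEproof}

\subsubsection{A dense packing has many aligned pairs}

Let $X\in\A$ and $\zeta=\sqrt\varepsilon$. The ellipsoid $\{v:v^\dagger(I-X^\dagger X)v\le4\varepsilon\}$ contains both $E_X$ and the ball of radius $2\zeta$. Comparing volumes shows that a $\zeta$-separated subset of $E_X$ has at most
\[ 5^{\beta p}\det(I-X^\dagger X)^{-\beta/2}\le Q:=e^{Cm} \]
points. Since $D\ge m^2/\Lambda$, we can fix $c_1\in(0,1]$ so that $k=\lfloor c_1\varepsilon m\rfloor$ satisfies $(6Q)^{2k}\le e^{\varepsilon D/4}$.

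Let $X,X'\in\A$ and $W=X-X'$. Call $(X,X')$ \emph{aligned} if some $V_0\in\LL^{p\times k}$ with orthonormal columns satisfies
\[ V_0^\dagger(W^\dagger W+I-X^\dagger X)V_0\preceq\gamma^2I. \]
Let $\Omega_W$ be the set of $X$ for which $(X,X-W)$ is aligned.

\begin{lemma}\label{lem:many}
If (\ref{eq:goal}) fails, then
\[ \sum_{x\in\X}\ \sum_{x'\in\X\setminus\{x\}}\vol\Omega_{x'-x}\ge\tfrac18|\X|\vol\K. \]
\end{lemma}
\begin{IEEEproof}
For a matrix $y$ let $\F_y=(y-\X)\cap\A$. Then $\int|\F_y|\,dy\ge\frac12|\X|\vol\K$, and $\F_y$ is empty outside $\X+\K$. If (\ref{eq:goal}) fails, the points $y$ with $|\F_y|\ge e^{\varepsilon D/2}$ contribute at least $\frac14|\X|\vol\K$ to this integral.

Fix such a $y$, and apply Lemma \ref{lem:peel} to $\F_y$ with $\ell=2k$. Let $P$ be an orthogonal projection of rank $\ell$ whose range contains all the $v_a$. For $Y\in\F'$ we have $\langle YP,Z\rangle\ge\ell(1-70\varepsilon)$, while $\|YP\|_F^2\le\ell$ and $\|Z\|_F^2\le\ell$. Consequently
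\[ \|YP-Z\|_F^2\le140\varepsilon\ell,\qquad\|YP\|_F^2\ge\ell(1-140\varepsilon). \]
For $X,X'\in\F'$ it follows that $\tr P(W^\dagger W+I-X^\dagger X)\le700\varepsilon\ell$. So at least half of the eigenvalues of the compression to the range of $P$ are at most $\gamma^2$, and the pair is aligned.

We have $|\F'|\ge e^{-\varepsilon D/4}|\F_y|\ge2$. Thus $\F_y$ contains at least $|\F'|^2/2\ge|\F_y|/2$ ordered aligned pairs of distinct members. Integrate over $y$.
\end{IEEEproof}

\subsubsection{Differences of high rank}

Define
\[ \A'=\{X:\ \|X\|^2\le1+2\gamma^2,\ s_{d+k+1}(X)^2\le1-t\},\qquad\Omega'_W=\A'\cap(\A'+W), \]
and put $h(W)=\ln\det(I+W^\dagger W/\gamma^2)$.

\begin{lemma}\label{lem:high}
For every $W$, $\ \vol\Omega_W\le\exp\big(C_2km-\beta k\,h(W)/2\big)\vol\Omega'_W$.
\end{lemma}
\begin{IEEEproof}
We may assume $\|W\|\le2$, since otherwise $\Omega_W$ is empty. Among the matrices $V\in\LL^{p\times k}$ with orthonormal columns and $\|WV\|\le\gamma$, choose a maximal $\gamma$-separated set $\mathcal{N}$. The balls of radius $\gamma/2$ about its members have disjoint interiors. They lie in the set $\{V:\|(I+W^\dagger W/\gamma^2)^{1/2}V\|\le3\}$. Therefore
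\begin{equation}\label{eq:net}
|\mathcal{N}|\le(6/\gamma)^{\beta pk}e^{-\beta kh(W)/2}.
\end{equation}
For every $X\in\Omega_W$ some $V\in\mathcal{N}$ satisfies $\|(I-X^\dagger X)^{1/2}V\|\le2\gamma$. Let $\Omega_{W,V}$ be the part of $\Omega_W$ on which a given $V$ does so.

Complete $V$ to a unitary matrix $(V,V')$, and use the coordinates $B=XV$ and $Y=XV'$. Fix a $Y$ over which the fiber of $\Omega_{W,V}$ is nonempty, and let $X$ be a point of that fiber. Put $Y'=Y-WV'$. We compare the fibers of $\Omega_{W,V}$ and $\Omega'_W$ over $Y$.

\emph{The fiber of $\Omega_{W,V}$ is small.} Its points satisfy $\|B\|\le1$ and
\[ \|Y^\dagger B\|=\|V'^\dagger(I-X^\dagger X)V\|\le2\gamma. \]
Hence $B^\dagger(I+YY^\dagger/\gamma^2)B\preceq5I$. By Fischer's inequality, $\det Y^\dagger Y\ge\det X^\dagger X\ge e^{-C_1m}$. So the volume of the fiber is at most
\[ 5^{\beta mk/2}\det(I+YY^\dagger/\gamma^2)^{-\beta k/2}\vol\K_{m,k}\le e^{Ckm}\gamma^{\beta k(p-k)}\vol\K_{m,k}. \]

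\emph{The fiber of $\Omega'_W$ is large.} Both $X$ and $X-W$ belong to $\A$. So $I-YY^\dagger$ and $I-Y'Y'^\dagger$ are positive definite, with determinants at least $e^{-C_1m}$. Let
\[ R=\big((I-YY^\dagger)^{-1}+(I-Y'Y'^\dagger)^{-1}\big)^{-1}. \]
Then $R\preceq I-YY^\dagger$ and $R\preceq I-Y'Y'^\dagger$. Also $\det R\ge2^{-m}e^{-2C_1m}$.

Take any $B$ with $BB^\dagger\preceq R/2$. Then $(B,Y)$ is a contraction. Moreover,
\[ (B-WV)(B-WV)^\dagger+Y'Y'^\dagger\preceq2BB^\dagger+2\gamma^2I+Y'Y'^\dagger\preceq(1+2\gamma^2)I. \]
The matrices $(B,Y)$ and $(B-WV,Y')$ each differ from a member of $\A$ by a matrix of rank at most $k$. So both belong to $\A'$. The fiber of $\Omega'_W$ therefore has volume at least
\[ \det(R/2)^{\beta k/2}\vol\K_{m,k}\ge e^{-Ckm}\vol\K_{m,k}. \]

Integrating over $Y$ gives $\vol\Omega_{W,V}\le e^{Ckm}\gamma^{\beta k(p-k)}\vol\Omega'_W$. Sum over $V$ and use (\ref{eq:net}). The remaining factor $\gamma^{-\beta k^2}$ is at most $e^{\beta km}$, because $k\le\varepsilon m$ and $\varepsilon\ln(1/\gamma)\le1$.
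\end{IEEEproof}

\subsubsection{Differences of low rank}

\begin{lemma}\label{lem:low}
There is an absolute $\kappa>0$ such that the following holds for small $\varepsilon$ and large $m$. Let $\mathcal{W}$ be a finite $2(1-\varepsilon)$-separated set of matrices of norm at least $2(1-\varepsilon)$. Suppose that each has at most $\kappa m$ singular values above $\kappa$. Then
\[ \sum_{W\in\mathcal{W}}\vol\big(\K\cap(\K+W)\big)\le\tfrac1{100}\vol\K. \]
\end{lemma}
\begin{IEEEproof}
We may assume $\|W\|\le2$ for all $W\in\mathcal{W}$. Fix $\eta\in(0,\frac12)$ so that $\tau=1-\eta$ satisfies $\tau^{-4\Lambda}\le27/20$. Assume $\varepsilon\le\eta/4$ and $\kappa\le1/(4\Lambda)$.

Let $\mathcal{W}_r$ consist of the members with exactly $r$ singular values above $\tau$. Only the values $1\le r\le\kappa m\le p/4$ occur. For $W\in\mathcal{W}_r$ put $\pi(W)=s_1(W)\cdots s_r(W)$. We write $\omega$ for quantities that can be made arbitrarily small, uniformly in $r$, by taking $\kappa$ small and then $m$ large.

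\emph{Step 1: the overlap.} We claim that for $W\in\mathcal{W}_r$,
\begin{equation}\label{eq:over}
\frac{\vol(\K\cap(\K+W))}{\vol\K}\le(16/27)^{\beta pr}e^{\omega rm}\,\pi(W)^{-\beta(m+p)}.
\end{equation}
The left side depends only on the singular values of $W$. It is log-concave in $W$ by the Brunn--Minkowski inequality. Averaging $W$ with the matrix in which the remaining singular values have their signs reversed, we see that deleting those values can only increase it. So assume that $W$ is supported in the upper left $r\times r$ block.

Let $X$ be uniform on $\K$, and use the coordinates $Y,b,c,Q$ of (F4). The Jacobian factorizes. Hence $b\in\K_{r,p-r}$ and $c\in\K_{m-r,r}$ are independent, with densities proportional to $\delta_b^{\beta r/2}$ and $\delta_c^{\beta r/2}$, where
\[ \delta_b=\det(I-bb^\dagger),\qquad\delta_c=\det(I-c^\dagger c). \]
If also $X-W\in\K$, then the block of $W$ equals $(I-bb^\dagger)^{1/2}(Q-Q')(I-c^\dagger c)^{1/2}$ for two contractions $Q,Q'$. Thus $\pi(W)\le2^r(\delta_b\delta_c)^{1/2}$. Put $\lambda=\beta(m+p)/2$. By Markov's inequality, the left side of (\ref{eq:over}) is at most
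\[ 4^{\lambda r}\,\pi(W)^{-2\lambda}\;\mathrm{E}\delta_b^\lambda\;\mathrm{E}\delta_c^\lambda. \]

By (F3), $\mathrm{E}\delta_c^\lambda$ is a product of $r$ ratios $\mathrm{B}(a+\lambda,a')/\mathrm{B}(a,a')$ of beta integrals, with $1\le a\le3\kappa m$ and $a'=\beta(m-r)/2$. Integrating over $[0,\kappa]$ only shows that each denominator is at least $\kappa^a(1-\kappa)^m/a\ge e^{-\omega m}$. Each numerator is at most
\[ \max_{0\le x\le1}x^\lambda(1-x)^{a'-1}\le e^{\omega m}\max_{0\le x\le1}x^\lambda(1-x)^{\beta m/2}. \]
The last step holds because the logarithm of the maximum is a continuous function of the two exponents, homogeneous of degree one. The same bound holds for $\delta_b$, with $\beta p/2$ in place of $\beta m/2$.

Finally, since $m\ge p$ and $4xy(1-x)\le1$ for $x,y\in[0,1]$,
\begin{align*}
4^\lambda x^\lambda(1-x)^{\beta m/2}y^\lambda(1-y)^{\beta p/2}
&=[4xy(1-x)]^{\beta m/2}[4xy(1-y)]^{\beta p/2}\\
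&\le[16\,x^2(1-x)\,y^2(1-y)]^{\beta p/2}\le(16/27)^{\beta p}.
\end{align*}
This proves (\ref{eq:over}).

\emph{Step 2: the number of neighbors.} We claim that
\begin{equation}\label{eq:count}
\sum_{W\in\mathcal{W}_r}\pi(W)^{-\beta(m+p)}\le\tau^{-2\beta(m+p)r}e^{\omega rm}.
\end{equation}
Put $\tau_1=1-\eta/2$. Let $P_1$ and $P_2$ be the projections onto independent uniform $r$-dimensional subspaces of $\LL^m$ and $\LL^p$. Say that $W$ is \emph{captured} if
\[ \|(I-P_1)W\|\le\tau_1\quad\text{and}\quad\|W(I-P_2)\|\le\tau_1. \]
By (F4), a captured $W$ lies within $\tau_1$ of a matrix $Z=P_1ZP_2$, and $\|Z\|\le3$. For distinct captured members of $\mathcal{W}_r$, these matrices are at distance at least $\eta-2\varepsilon\ge\eta/2$. By (F5), at most $(13/\eta)^{\beta r^2}\le e^{\omega rm}$ members are captured.

It remains to bound the probability of capture from below. Let $S=\operatorname{diag}(s_1,\dots,s_r)$, and let $U$ be the span of the first $r$ left singular vectors of $W$. Then $WW^\dagger=S^2\oplus R$ on $U\oplus U^\perp$. Write the range of $P_1$ as the graph of $\Gamma:U\to U^\perp$. Its orthogonal complement consists of the vectors $(-\Gamma^\dagger z,z)$. So $\|(I-P_1)W\|\le\tau_1$ if and only if
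\[ \Gamma(S^2-\tau_1^2I)\Gamma^\dagger\preceq\tau_1^2T,\qquad\text{where }T=I-R/\tau_1^2. \]
Put $\Xi=S^2/\tau^4-I$. Then $\Xi\succeq\eta I$ and $S^2-\tau_1^2I\preceq\tau_1^2\Xi$. So the condition holds for every $\Gamma=T^{1/2}Q\,\Xi^{-1/2}$ with $Q\in\K_{m-r,r}$. These matrices satisfy $\Gamma^\dagger\Gamma\preceq\Xi^{-1}$. By (F2), their probability is at least
\begin{align*}
&c_{m,r}\vol\K_{m-r,r}\,(\det T)^{\beta r/2}(\det\Xi)^{-\beta(m-r)/2}\det(I+\Xi^{-1})^{-\beta m/2}\\
&\qquad=c_{m,r}\vol\K_{m-r,r}\,(\det T\det\Xi)^{\beta r/2}\big(\tau^{2r}/\pi(W)\big)^{\beta m}.
\end{align*}
Lemma \ref{lem:vol} gives $c_{m,r}\vol\K_{m-r,r}\ge m^{-r}$. Also $\det\Xi\ge\eta^r$. The hypothesis on the singular values gives $\det T\ge(\eta/2)^{\kappa m}(1-4\kappa^2)^m$. So the probability is at least $e^{-\omega rm}(\tau^{2r}/\pi(W))^{\beta m}$.

The same argument applies to $P_2$, with $p$ in place of $m$ in the last exponent. Multiply the two probabilities, sum over $W$, and compare with the maximal number of captured members. This proves (\ref{eq:count}).

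\emph{Step 3.} We have $m+p\le2\Lambda p$. By (\ref{eq:over}), (\ref{eq:count}) and the choice of $\tau$, the class $\mathcal{W}_r$ contributes at most $[(4/5)^{\beta p}e^{\omega m}]^r\vol\K$. For small $\kappa$ and large $m$ this is at most $0.9^{pr}\vol\K$. Sum over $r\ge1$.
\end{IEEEproof}

\subsubsection{Completion of the proof}

Dividing a $2(1-\varepsilon)$-separated subset of $\A'$ by $\sqrt{1+2\gamma^2}$ gives a $2(1-\varepsilon-\gamma^2)$-separated set of contractions. By the choice of $t$, Lemma \ref{lem:list} applies with $\varepsilon+\gamma^2$ in place of $\varepsilon$. So $|(y-\X)\cap\A'|\le e^{40(d+k)^2}$ for every $y$. Also $\vol\A'\le e^{\gamma^2D}\vol\K$. Hence
\begin{equation}\label{eq:second}
\sum_{x,x'\in\X}\vol\Omega'_{x'-x}=\int|(y-\X)\cap\A'|^2\,dy\le e^{C_3\varepsilon m^2}|\X|\vol\K.
\end{equation}

Put $C_4=2(C_2+1+2C_3/c_1)$. We split the sum in Lemma \ref{lem:many} according to the value of $h(x'-x)$.

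For large $m$ we have $k\ge c_1\varepsilon m/2$. By Lemma \ref{lem:high} and (\ref{eq:second}), the terms with $h(x'-x)>C_4m$ contribute at most $e^{-km}|\X|\vol\K$.

If $h(W)\le C_4m$, then $W$ has at most $C_4m/\ln(\kappa^2/\gamma^2)$ singular values above $\kappa$. Neither $C_4$ nor $\kappa$ depends on $\varepsilon$. We now fix $\varepsilon$ so small that this number is at most $\kappa m$ and all the earlier requirements hold. Since $\Omega_W\subset\K\cap(\K+W)$, Lemma \ref{lem:low}, applied for each $x$, shows that the remaining terms contribute at most $\frac1{100}|\X|\vol\K$.

For large $m$ the total is less than $\frac18|\X|\vol\K$. By Lemma \ref{lem:many}, (\ref{eq:goal}) holds. \hfill$\blacksquare$

\subsection{Proof of Theorem \ref{thm:rankin}}\label{app:rankin}

The main step is a Plotkin bound for matrices. It does not depend on $m$.

\begin{lemma}\label{lem:plot}
Let $0<\eta\le1$ and $\F\subset\K$. Suppose that for any two distinct $X,Y\in\F$ there is a unit vector $v$ with $\re(Xv)^\dagger Yv\le-\eta$. Then $|\F|\le\exp(C\eta^{-2}\ln(2/\eta)p^2)$.
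\end{lemma}
\begin{IEEEproof}
Take an $\eta/4$-net of the unit sphere of $\LL^p$, with $Q\le(1+8/\eta)^{\beta p}$ points. Consider any finite subfamily with $F\ge2$ members. Some net point $v$ satisfies $\re(Xv)^\dagger Yv\le-\eta/2$ for at least $F^2/(2Q)$ ordered pairs. Let $\mathcal{I}$ be the set of $X$ that have at least $F/(4Q)$ such partners $Y$. Then $|\mathcal{I}|\ge F/(4Q)$.

Since $|\sum_{X\in\mathcal{I}}Xv|^2\ge0$, there is an $X\in\mathcal{I}$ for which the mean of $\re(Xv)^\dagger Yv$ over $Y\in\mathcal{I}$ is nonnegative. These values are at most $1$, so a fraction at least $\eta/5$ of them are at least $-\eta/4$. Put $T=Xvv^\dagger$, so that $\|T\|_F\le1$. We have found two subfamilies, each of size at least $\eta F/(20Q)$. On the first $\langle Y,T\rangle\ge-\eta/4$, and on the second $\langle Y,T\rangle\le-\eta/2$.

Start with $Z=0$. If $\langle Z,T\rangle\le-3\eta/8$, keep the first subfamily and add $\eta T/8$ to $Z$. Otherwise keep the second and subtract $\eta T/8$. For every surviving $Y$, this lowers $\|Y-Z\|_F^2$ by at least $\eta^2/64$. That quantity starts at no more than $p$. So at most $64p/\eta^2$ steps are possible before a single member remains, and $|\F|\le(20Q/\eta)^{64p/\eta^2}$.
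\end{IEEEproof}

Define $\rho$ by $\cos^2\rho=\cos\theta+2\eta$. A plane $P_A$ within distance $\rho$ of $P_0$ has the orthonormal frame $\binom{M}{X}$, where $M=(I+A^\dagger A)^{-1/2}\succeq(\cos\rho)I$ and $X=AM\in\K$. By (F5), the codewords in this ball can be divided into at most $(1+4/\eta)^{\beta p^2}$ classes such that $\|M-M'\|\le\eta$ within each class.

Take two codewords in one class. Their largest principal angle is at least $\theta$, so some unit vector $v$ satisfies $|(MM'+X^\dagger X')v|\le\cos\theta$. Since $\re v^\dagger MM'v\ge\cos^2\rho-\eta$, it follows that $\re(Xv)^\dagger X'v\le-\eta$. Lemma \ref{lem:plot} now bounds the size of each class.

Thus every ball of radius $\rho$ contains at most $\exp(C\eta^{-2}\ln(2/\eta)p^2)$ codewords. Average over the center, and use $\mu(B(\rho))\ge n^{-p}\sin^D\rho$. This gives the first statement. For the second, note that $(p^2+p\ln n)/D\to0$ and $1-\cos\theta=2\sin^2(\theta/2)$, and let $\eta\to0$. \hfill$\blacksquare$

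\subsection{Proof of Corollary \ref{cor:sch}}\label{app:sch}

Normalize the norm as $\|X\|_q=(p^{-1}\sum_as_a^q)^{1/q}$, and let $\mathcal{B}_q\supset\K$ be its unit ball.

\emph{Large $q$.} Fix $u\in(0,1)$. Write $X\in\mathcal{B}_q$ as $X_0+\sum_{j\ge1}X_j$, using the singular vectors of $X$. Here $X_0$ has singular values $\min(s_a,1+u)$, and $X_j$ has singular values $\min((s_a-1-ju)_+,u)$. Then $\|X_j\|\le u$, and $X_j$ has rank at most $r_j=\lfloor p(1+ju)^{-q}\rfloor$.

Each $X_j$ is $u$ times a product of an $m\times r_j$ contraction and an $r_j\times p$ contraction. By (F5), such matrices have a $2^{-j}u$-net of at most $e^{Cj\beta mr_j}$ points. So $\mathcal{B}_q$ is covered by translates of $(1+2u)\K$, and
\[ \vol\mathcal{B}_q\le(1+2u)^D\exp\Big(CD\sum_{j\ge1}j(1+ju)^{-q}\Big)\vol\K. \]
Choose $u$ small and then $q_0$ large, so that $\vol\mathcal{B}_q\le e^{c_0D/2}\vol\K$ for all $q\ge q_0$. The centers of a packing of $\mathcal{B}_q$ also give a packing of $\K$. By Theorem \ref{thm:flat}, the density is at most $e^{-c_0D/2}$.

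\emph{The range $2\le q\le q_0$.} We use the Clarkson--McCarthy inequality \cite{Mc},
\[ \|X+Y\|_q^q+\|X-Y\|_q^q\le2^{q-1}(\|X\|_q^q+\|Y\|_q^q). \]
Suppose that $X,Y,Z\in\rho\mathcal{B}_q$ are at mutual distance at least $2$. Then each pairwise sum has norm at most $2(\rho^q-1)^{1/q}$, and $\|X\|_q\ge2-\rho$. The identity $2X=(X+Y)+(X+Z)-(Y+Z)$ gives $2-\rho\le3(\rho^q-1)^{1/q}$. This is false for some $\rho>1$ that depends only on $q_0$. So every translate of $\rho\mathcal{B}_q$ contains at most two centers, and the density is at most $2\rho^{-D}$. \hfill$\blacksquare$

\end{document}
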